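# A short proof of strong normalisation for System I

Claude

*Autonomous unpublished manuscript*

**Abstract.** System I, due to Díaz-Caro and Dowek, is the simply typed λ-calculus with pairs in which isomorphic types are identified. We prove its strong normalisation by assigning to each typed term a positive integer that the equations of the calculus preserve and every reduction step decreases. The integer comes from a five-clause interpretation by monotone functions. The proof is self-contained. It uses no reducibility argument and no normalisation theorem for another calculus.

## 1. Introduction

### Previous results

Strong normalisation of System I is the main theorem of Díaz-Caro and Dowek [1]. Reduction takes place modulo equations such as $(r\times s)t\rightleftarrows rt\times st$. An elimination can therefore equal an introduction, and the usual notion of neutral term is unavailable. The proof in [1] defines reducibility through elimination contexts. It needs:

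- an invariant measure on types, two invariant measures on terms, and the finiteness of equivalence classes (§2.3 and §3.2);
- a classification of all terms equivalent to a product, and of their reducts (§5.2 and Appendix B.1);
- reducibility lemmas for variables, products and abstractions, each proved by a nested induction (§5.4, §5.5 and Appendix B.2).

To our knowledge, no simpler proof has been published. The proofs for the extensional variant [2] and the polymorphic extension [3] develop the same reducibility argument. Accattoli and Díaz-Caro [4] prove strong normalisation for a calculus with the distributivity isomorphism alone. The Agda formalisation of Séttimo, Sottile and Manzino [5] treats a variant in which terms carry explicit witnesses of isomorphisms and the equations become directed steps.

### What is new

We give a new proof of the full theorem of [1] that needs none of the three ingredients above. We construct a model in which the five equations of the calculus are identities, and in which contracting a redex at least halves its value. Each rule is checked by a short calculation, and we never have to determine which terms are equivalent to a given one. The model also gives an explicit bound on the length of reductions.

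The idea is as follows. System I may pass any argument to any parameter of the right type, so we do not record which argument goes where. We add all the arguments together, and each abstraction reads from the sum everything of its parameter's type. Addition validates the equations. A parameter receives at least the value of the argument actually passed to it, so monotonicity handles β-reduction.

Proving termination with monotone functionals is Gandy's method [6], developed further in [7, 8]. Viewing a term as a function of its stack of arguments is familiar from continuation semantics [9]; a Gandy-style proof with stacks appears in [10]. Our representation of types is the known decomposition into prime factors [11, 1]. The analogy between pairs and pointwise sums is noted in [1, §1.3]. The new ingredient is to replace the stack of arguments by their sum, with an exponential weight that respects currying.

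## 2. The calculus and the theorem

Types are given by $A::=\tau\mid A\Rightarrow A\mid A\wedge A$. The relation $\equiv$ is the least congruence such that

$$
\begin{aligned}
A\wedge B&\equiv B\wedge A, &
A\Rightarrow(B\wedge C)&\equiv(A\Rightarrow B)\wedge(A\Rightarrow C),\\
A\wedge(B\wedge C)&\equiv(A\wedge B)\wedge C,\qquad &
(A\wedge B)\Rightarrow C&\equiv A\Rightarrow(B\Rightarrow C).
\end{aligned}
$$

Each variable has a fixed type, up to $\equiv$, which we display as $x^A$. In [1] these types must be prime, that is, of the form $C_1\Rightarrow\dots\Rightarrow C_n\Rightarrow\tau$. We do not need this restriction.

Terms, taken up to renaming of bound variables, are given by

$$r::=x\mid\lambda x^A.r\mid rr\mid r\times r\mid\pi_A(r).$$

The typing rules are $x^A:A$ and

$$
\frac{r:A\quad A\equiv B}{r:B}\qquad
\frac{r:B}{\lambda x^A.r:A\Rightarrow B}\qquad
\frac{r:A\Rightarrow B\quad s:A}{rs:B}\qquad
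\frac{r:A\quad s:B}{r\times s:A\wedge B}\qquad
\frac{r:A\wedge B}{\pi_A(r):A}.
$$

The symmetric relation $\rightleftarrows$ and the reduction $\hookrightarrow$ are generated by the following rules, applied in any context.

$$
\begin{aligned}
r\times s&\rightleftarrows s\times r &&\text{(comm)}\\
(r\times s)\times t&\rightleftarrows r\times(s\times t) &&\text{(asso)}\\
\lambda x^A.(r\times s)&\rightleftarrows(\lambda x^A.r)\times(\lambda x^A.s) &&(\text{dist}_\lambda)\\
(r\times s)t&\rightleftarrows rt\times st &&(\text{dist}_{\rm app})\\
(rs)t&\rightleftarrows r(s\times t) &&\text{(curry)}\\[1ex]
(\lambda x^A.r)s&\hookrightarrow r[s/x]\quad\text{if }s:A &&(\beta)\\
\pi_A(r\times s)&\hookrightarrow r\quad\text{if }r:A &&(\pi)
\end{aligned}
$$

Write $r\rightsquigarrow s$ if $r\rightleftarrows^*r'\hookrightarrow s'\rightleftarrows^*s$ for some $r'$ and $s'$.

**Theorem.** *Every typed term $r$ is strongly normalising for $\rightsquigarrow$. More precisely, every $\rightsquigarrow$-sequence from $r$ has fewer than $\mu(r)$ steps, where $\mu(r)$ is the positive integer defined in (3) below.*

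## 3. Proof

### 3.1 Types as forests

Define inductively a *forest* to be a finite multiset of forests; the empty multiset $\varnothing$ is one. Write $A+B$ for multiset union, and put

$$A\Rightarrow B=[\,A+U: U\in B\,],$$

keeping multiplicities. Reading $\tau$ as $[\varnothing]$ and $\wedge$ as $+$, each type denotes a nonempty forest. Intuitively, a type is a conjunction of function types with result $\tau$, and its forest lists their argument types. For example, $(\tau\Rightarrow\tau)\wedge\tau$ denotes $[\tau,\varnothing]$.

Equivalent types denote the same forest, because $+$ is associative and commutative and

$$A\Rightarrow(B+C)=(A\Rightarrow B)+(A\Rightarrow C),\qquad (A+B)\Rightarrow C=A\Rightarrow(B\Rightarrow C).$$

For the rest of Section 3, *type* means nonempty forest. We read annotations, typing rules and side conditions accordingly, and the rule for $\equiv$ disappears. Every typing and every step of System I remains valid under this reading, so it suffices to prove the theorem for it.

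The map $U\mapsto A+U$ is injective, so the application rule can be restated as follows.

> (∗) Let $r:R$ and $s:A$. Then $rs$ is typed exactly when every element of $R$ contains $A$ as a submultiset. Its type is obtained by subtracting $A$ from every element of $R$.

Hence a term has at most one type. Replacing a subterm by a term of the same type preserves typing. So does substituting for a variable a term of the same type.

**Lemma 1.** *If $u:C$, and $u\rightleftarrows u'$ or $u\hookrightarrow u'$, then $u':C$.*

*Proof.* It suffices to consider a step at the root. The terms $r,s,t$ occurring in the rule are subterms of $u$, so they have types, say $R,S,T$.

For (comm), (asso) and $(\text{dist}_\lambda)$, both sides are typed, and their types agree by the identities above. By (∗), typing either side of $(\text{dist}_{\rm app})$ amounts to subtracting $T$ from every element of $R+S$. Typing either side of (curry) amounts to subtracting $S+T$ from every element of $R$. Both sides of $(\beta)$ have type $R$, and both sides of $(\pi)$ have type $A$. ∎

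### 3.2 Values

We define a poset $D_A$ by recursion on the forest $A$. An element $a\in D_A$ is a family of monotone (that is, nondecreasing) maps

$$a_U:D_U\to\{1,2,3,\dots\},$$

with one map for each **distinct** element $U$ of $A$. The order is pointwise. By convention, $a_U$ is the zero map when $U\notin A$.

Thus $D_\varnothing$ is a singleton, and $D_\tau$ and $D_{\tau+\tau}$ are both copies of the positive integers. Each $D_A$ contains the family $\mathbf 1$ of constant maps with value $1$.

We use three operations.

- *Sum.* For $a\in D_A$ and $b\in D_B$, define $a+b\in D_{A+B}$ by $(a+b)_U=a_U+b_U$.
- *Restriction.* For $c\in D_{A+B}$, let $c|_A\in D_A$ consist of the maps $c_U$ with $U\in A$.
- *Norm.* For $a\in D_A$, let $\|a\|=\sum_U a_U(\mathbf 1)$, summed over the distinct elements $U$ of $A$.

All three are monotone, and the sum is associative and commutative. Directly from the definitions, for $a\in D_A$ and $b\in D_B$,

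$$\|a+b\|=\|a\|+\|b\|,\tag{1}$$

$$(a+b)|_A\ge a,\qquad (a+b)|_B\ge b.\tag{2}$$

Also $\|a\|\ge1$ whenever $A\ne\varnothing$. Multiplication of a value by a positive integer is pointwise.

### 3.3 The interpretation

An *environment* $\rho$ assigns an element of $D_A$ to each variable $x^A$. For a term $r:C$, define $[\![r]\!]^\rho\in D_C$ by

$$
\begin{aligned}
{[\![x]\!]^\rho}&=\rho(x),\\
{[\![r\times s]\!]^\rho}&=[\![r]\!]^\rho+[\![s]\!]^\rho,\\
{[\![\pi_A(r)]\!]^\rho}&=2^{\|c\|}\,c|_A &&\text{where }c=[\![r]\!]^\rho,\\
{[\![rs]\!]^\rho_U(k)}&=2^{\|a\|}\,[\![r]\!]^\rho_{A+U}(a+k) &&\text{where }s:A\text{ and }a=[\![s]\!]^\rho,\\
{[\![\lambda x^A.r]\!]^\rho_{A+U}(k)}&=[\![r]\!]^{\rho[x:=k|_A]}_U(k|_U).
\end{aligned}
$$

In the application clause, $U$ ranges over the elements of the type $B$ of $rs$, and $k\in D_U$. In the abstraction clause, $U$ ranges over the elements of the type $B$ of $r$, and $k\in D_{A+U}$.

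We have $U\in B$ if and only if $A+U\in A\Rightarrow B$. So these two formulas hold for *every* forest $U$, both sides being $0$ when $U\notin B$.

**Lemma 2.** *Let $r:C$.*

1. *The value $[\![r]\!]^\rho$ belongs to $D_C$, is monotone in $\rho$, and depends only on the values of $\rho$ at the free variables of $r$.*
2. *If $x$ and $s$ have the same type, then $[\![r[s/x]]\!]^\rho=[\![r]\!]^{\rho[x:=a]}$, where $a=[\![s]\!]^\rho$.*

*Proof.* Both parts are inductions on $r$.

(1) At each element of the type, the clauses give positive integers. They combine only monotone operations: sum, restriction, norm, multiplication, $n\mapsto2^n$, update of an environment, and evaluation $(f,k)\mapsto f_U(k)$. By the induction hypothesis, the result is therefore monotone in both $\rho$ and $k$. For an abstraction, monotonicity in $k$ uses monotonicity of the body in its environment. The claim about free variables is immediate from the clauses.

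(2) The variable case is immediate. Substitution preserves types, so in the other cases the same clause applies on both sides and we use the induction hypothesis. For $\lambda y.t$, choose $y$ different from $x$ and not free in $s$. Then updating $y$ does not change $a$, by part 1, and the updates of $x$ and $y$ commute. ∎

### 3.4 Equations preserve values

**Lemma 3.** *If $u$ is typed and $u\rightleftarrows u'$, then $[\![u]\!]^\rho=[\![u']\!]^\rho$ for all $\rho$.*

*Proof.* The clauses use a subterm only through its type and its interpretation. By Lemma 1, it therefore suffices to consider a step at the root.

The rules (comm) and (asso) hold because the sum is commutative and associative.

For $(\text{dist}_\lambda)$, put $\rho'=\rho[x:=k|_A]$. Component $A+U$ of either side sends $k$ to

$$[\![r]\!]^{\rho'}_U(k|_U)+[\![s]\!]^{\rho'}_U(k|_U).$$

For $(\text{dist}_{\rm app})$, let $t:A$ have value $a$. Component $U$ of either side sends $k$ to

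$$2^{\|a\|}\Big([\![r]\!]^\rho_{A+U}(a+k)+[\![s]\!]^\rho_{A+U}(a+k)\Big).$$

For (curry), let $s:A$ and $t:B$ have values $a$ and $b$. By (1), component $U$ of either side sends $k$ to

$$2^{\|a\|+\|b\|}\,[\![r]\!]^\rho_{A+B+U}(a+b+k).$$

This covers all five rules. ∎

### 3.5 Reductions decrease values

For $a,b\in D_C$ and $U\in C$, write $a>_Ub$ if $a\ge b$ and $a_U(k)>b_U(k)$ for all $k\in D_U$. This implies $\|a\|>\|b\|$.

**Lemma 4.** *If $u:C$ and $u\hookrightarrow u'$, then there is $U\in C$ such that $[\![u]\!]^\rho>_U[\![u']\!]^\rho$ for all $\rho$.*

*Proof.* We use induction on the depth of the redex.

For $(\beta)$ at the root, put $a=[\![s]\!]^\rho$, which lies in $D_A$ by the side condition. By (2), Lemma 2 and $\|a\|\ge1$,

$$
\begin{aligned}
{[\![(\lambda x^A.r)s]\!]^\rho_U(k)}
&=2^{\|a\|}\,[\![r]\!]^{\rho[x:=(a+k)|_A]}_U\big((a+k)|_U\big)\\
&\ge2\,[\![r]\!]^{\rho[x:=a]}_U(k)
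\;=\;2\,[\![r[s/x]]\!]^\rho_U(k).
\end{aligned}
$$

For $(\pi)$ at the root, put $a=[\![r]\!]^\rho\in D_A$ and $b=[\![s]\!]^\rho$. By (2),

$$[\![\pi_A(r\times s)]\!]^\rho=2^{\|a+b\|}\,(a+b)|_A\ge2a.$$

Values are positive, so in both cases any element $U$ of the nonempty forest $C$ works.

Otherwise the step is $r\hookrightarrow r'$ in an immediate subterm $r$ of $u$. The induction hypothesis gives $V$ such that $[\![r]\!]^\rho>_V[\![r']\!]^\rho$ for all $\rho$. The clauses are monotone in the values of the subterms, so $[\![u]\!]^\rho\ge[\![u']\!]^\rho$. A strictly decreasing component $U$ is read off the relevant clause.

- If $u=r\times s$ or $u=s\times r$, take $U=V$.
- If $u=\lambda x^A.r$, take $U=A+V$.
- If $u=rs$ with $s:A$, then $V\in A\Rightarrow C$. Take the $U\in C$ with $V=A+U$.
- If $u=sr$ or $u=\pi_A(r)$, take any $U\in C$. The exponential factor strictly decreases, because $\|[\![r]\!]^\rho\|>\|[\![r']\!]^\rho\|$. The other factor is positive and does not increase. ∎

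**Proof of the theorem.** Let $\rho_1$ send every variable to $\mathbf 1$, and define

$$\mu(r)=\big\|[\![r]\!]^{\rho_1}\big\|.\tag{3}$$

By Lemma 1, every term reached from a typed term by $\rightleftarrows$ and $\hookrightarrow$ is typed, so $\mu$ assigns it a positive integer. By Lemma 3, each $\rightleftarrows$-step preserves $\mu$. By Lemma 4, each $\hookrightarrow$-step strictly decreases it. Hence a $\rightsquigarrow$-sequence from $r$ has at most $\mu(r)-1$ steps. ∎

## 4. Remarks

**An example.** Let $K=\lambda x^\tau.\lambda y^\tau.x$. Its type is $[\tau+\tau]$, and the only component of its value is the identity on the positive integers. If the variables $p,q:\tau$ have values $m,n$, then the equivalent terms $Kpq$, $K(p\times q)$ and $Kqp$ all have value $2^{m+n}(m+n)$. They reduce both to $p$ and to $q$, and their value exceeds both $m$ and $n$.

**The equation that breaks termination.** It is shown in [1, §8.1] that adding $\pi_A(rs)\rightleftarrows\pi_{B\Rightarrow A}(r)s$ produces an infinite reduction. Our model does not validate this equation. If $f$ and $c$ are the values of $r$ and $rs$, its two sides have values $2^{\|c\|}\,c|_A$ and $2^{\|f\|}\,c|_A$, and the application clause gives $\|c\|\ge2\|f\|$.

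**Consistency.** The companion result in [1, §6] says that no closed normal term has type $\tau$. The classical truth-value argument gives this directly, even for terms that are not normal.

Make $\tau$ false and read $\Rightarrow$ and $\wedge$ as Boolean connectives. Equivalent types then have the same truth value. By induction on the typing derivation, if $r:A$ and all free variables of $r$ have true types, then $A$ is true. The only case needing comment is $\lambda x^B.s:B\Rightarrow C$. If $B$ is false, the implication is true; otherwise the induction hypothesis applies to $s$ and shows that $C$ is true. Hence no closed term has type $\tau$.
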